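\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,bbm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbbm{C}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ptr}{\mathrm{tr}}
\newcommand{\tr}[1]{\mathrm{tr}\left[#1\right]}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title[A determinantal Ky Fan relation]{A determinantal Ky Fan relation and spin alignment along a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The separable Ky Fan majorization relation fails for three summands. We show that in the weaker order defined by shifted determinants it holds for any number of summands, and that the summands may then be arbitrarily entangled within runs of consecutive tensor factors. As an application, we prove the entropy inequality of the spin alignment conjecture for any number of sites, any weights and any background states, provided the free states carry no distillable entanglement across a background site. If the free sets are intervals, this places no restriction on the states. The general conjecture remains open, but we show that it suffices to prove it up to a factor that is subexponential in the number of sites.
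\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
For positive semidefinite matrices $A_{j,i}$, the separable Ky Fan relation
\begin{equation}\label{eq:sepKF}
 \lambda\Big(\sum_{j=1}^m\bigotimes_{i=1}^n A_{j,i}\Big)\prec\sum_{j=1}^m\bigotimes_{i=1}^n\lambda(A_{j,i})
\end{equation}
is true for $m=2$ \cite{Alh,AKP}, and Guterman and Wolf \cite{GW} have derived it from a general poset refinement of Ky Fan's theorem. It is false for $m=n=3$ \cite{AKP}. The relation was introduced as a step towards the \emph{spin alignment conjecture} of Leditzky, Leung, Siddhu, Smith and Smolin \cite{LLSSS}:
\begin{equation}\label{eq:SAC}
 S\Big(\sum_{I\subseteq[n]}\mu(I)\,\rho_I\otimes\bigotimes_{i\notin I}Q_i\Big)\geq
 S\Big(\sum_{I\subseteq[n]}\mu(I)\bigotimes_{i\in I}\proj{e_i}\otimes\bigotimes_{i\notin I}Q_i\Big).
\end{equation}
Here $S$ is the von Neumann entropy, $\mu$ is a probability distribution, $Q_i$ is a fixed \emph{background} state on site $i$, and $e_i$ is a unit eigenvector for its largest eigenvalue. The state $\rho_I$ on the \emph{free} sites $I$ is arbitrary. Two things separate Eq.(\ref{eq:SAC}) from what is known about Eq.(\ref{eq:sepKF}): there are many summands, and they are entangled.

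Alhejji and Knill \cite{AK} proved Eq.(\ref{eq:SAC}) for states that are diagonal in a product eigenbasis of the backgrounds, and its analogue for R\'enyi entropies of integer order at least two for all states. The case $n=2$ is due to Alhejji \cite{Alh}. For $n=3$ the corresponding majorization is false \cite{SC}, but Mitra \cite{Mit} recently proved Eq.(\ref{eq:SAC}) by comparing the determinants $\det(t\1+\,\cdot\,)$. Song, Wang, Tomamichel and Fang \cite{SWTF} had used this comparison for tensor powers of the depolarizing channel. According to \cite{Mit}, the case of qubits with a product distribution $\mu$ has been reported by Tripodo \cite{Tri}. Mitra's argument removes one site at a time by a rank-one map that has to preserve all weights. It applies when each site lies in at most three proper subsets of positive weight, and with four subsets such a map need not exist.

We give an argument that has no limit on the number of summands. It passes through the sites from left to right without applying any map to an entangled factor, and removes that factor as a whole when its last site is reached. In between, the factors that have been entered but not yet left are recorded in a sum of conditional log-determinants on a chain of spaces. The outcome is \Cref{thm:main}. It gives Eq.(\ref{eq:SAC}) for all $n$, $\mu$ and $Q_i$, unless some $\rho_I$ has distillable entanglement across one of its background sites (\Cref{cor:align}). We do not settle that remaining case. \Cref{thm:boot} shows that a very rough estimate would be enough to do so.

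\section{Preliminaries}\label{sec:prelim}
All Hilbert spaces are finite-dimensional and logarithms are natural. We write $[a,b]\coloneqq\{a,\ldots,b\}$ and $[n]\coloneqq[1,n]$. Site $i\in[n]$ carries the space $\cH_i=\C^{d_i}$ with standard basis $|1\rangle,\ldots,|d_i\rangle$, and $\cH_I\coloneqq\bigotimes_{i\in I}\cH_i$. Tensor factors are identified by their labels, whatever the order in which they are written. When operators on different sets of factors are added, multiplied or compared, they are first extended by the identity $\1$. For a Hermitian matrix $A$, the eigenvalues are $\lambda_1(A)\geq\lambda_2(A)\geq\cdots$, and $A^\downarrow\coloneqq\sum_a\lambda_a(A)\proj{a}$.

\subsection*{The determinant order}
For $A,B\geq0$ on the same space, we write $A\prec_{\det}B$ if $\tr{A}=\tr{B}$ and
$$\det(t\1+A)\geq\det(t\1+B)\quad\text{for all }t>0.$$
This follows from $\lambda(A)\prec\lambda(B)$ by concavity of the logarithm. As observed in \cite{SWTF,Mit}, it is still strong enough to compare the R\'enyi entropies $S_\alpha(A)=(1-\alpha)^{-1}\log\tr{A^\alpha}$, where $S_0$ and $S_1=S$ are defined as limits.

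\begin{lemma}\label{lem:renyi}
If $A\prec_{\det}B$ are density matrices, then $S_\alpha(A)\geq S_\alpha(B)$ for all $\alpha\in[0,2]$.
\end{lemma}
\begin{proof}
Set $k_\alpha(y)\coloneqq\log(1+y)$ for $\alpha\in(0,1)$ and $k_\alpha(y)\coloneqq y-\log(1+y)$ for $\alpha\in(1,2)$. By scaling, $\int_0^\infty t^{\alpha-1}k_\alpha(x/t)\,dt=c_\alpha x^\alpha$ for $x\geq0$, with $0<c_\alpha<\infty$. Summing over the eigenvalues gives $\tr{A^\alpha}\geq\tr{B^\alpha}$ in the first case and, as the traces agree, $\tr{A^\alpha}\leq\tr{B^\alpha}$ in the second. The orders $0,1,2$ follow by taking limits.
\end{proof}

\subsection*{Conditional log-determinants}
For $X\geq0$ and $M>0$ define
\begin{equation}\label{eq:F}
 F(X|M)\coloneqq\log\det(M+X)-\log\det M=\int_0^1\tr{X(M+uX)^{-1}}du.
\end{equation}
Both determinants are taken on the space on which $X$ is given. Since inversion reverses the operator order,
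\begin{equation}\label{eq:mono}
 M\leq M'\quad\Longrightarrow\quad F(X|M)\geq F(X|M').
\end{equation}
The next lemma aligns a single unentangled tensor factor.

\begin{lemma}\label{lem:onesite}
Let $B=\sum_jQ_j\otimes T_j$ with $Q_j\geq0$ on $\C^d$ and $T_j\geq0$ on a space $\cR$, and set $B_a\coloneqq\sum_j\lambda_a(Q_j)T_j$. Then
$$B\leq\1\otimes B_1\quad\text{and}\quad\log\det(\1+B)\geq\sum_{a=1}^d\log\det(\1+B_a).$$
\end{lemma}
\begin{proof}
Write $Q_j=\sum_{a=1}^d\big(\lambda_a(Q_j)-\lambda_{a+1}(Q_j)\big)P_{j,a}$, where $P_{j,a}$ is a projection of rank $a$ and $\lambda_{d+1}\coloneqq0$. Then $B=\sum_aZ_a$ with
$$Z_a\coloneqq\sum_j\big(\lambda_a(Q_j)-\lambda_{a+1}(Q_j)\big)P_{j,a}\otimes T_j.$$
With $D_a\coloneqq B_a-B_{a+1}$ and $B_{d+1}\coloneqq0$, we have $0\leq Z_a\leq\1\otimes D_a$ and $\ptr_{\C^d}Z_a=aD_a$. In particular $B\leq\1\otimes B_1$ and $\sum_{b>a}Z_b\leq\1\otimes B_{a+1}$. Eq.(\ref{eq:F}) now gives
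\begin{align*}
F\Big(Z_a\,\Big|\,\1+\sum_{b>a}Z_b\Big)&\geq a\int_0^1\tr{D_a(\1+B_{a+1}+uD_a)^{-1}}du\\
&=a\big(\log\det(\1+B_a)-\log\det(\1+B_{a+1})\big),
\end{align*}
where the right-hand sides are evaluated on $\cR$. Sum over $a$.
\end{proof}

\subsection*{The reduction criterion}
An operator $\omega\geq0$ on $\cK\otimes\cR$ satisfies the \emph{reduction criterion} if
\begin{equation}\label{eq:red}
\omega\leq\1_\cK\otimes\ptr_\cK\,\omega.
\end{equation}
This is automatic if $\cR=\C$. A state that violates Eq.(\ref{eq:red}) is distillable \cite{HH}. Hence the criterion holds for all undistillable states, and in particular for separable states and for states with positive partial transpose.

A \emph{run} of $I\subseteq[n]$ is a maximal interval contained in $I$. Let $\cS$ be an auxiliary space, which we think of as lying to the right of site $n$. For $\rho\geq0$ on $\cH_I\otimes\cS$, let $\rho^{\geq c}$ be its partial trace over the sites $i\in I$ with $i<c$. We call $\rho$ \emph{run-local} if
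\begin{equation}\label{eq:runlocal}
\rho^{\geq c}\leq\1_{[c,b]}\otimes\rho^{\geq b+1}\quad\text{for every run $[a,b]$ of $I$ and every $c\in[a,b]$.}
\end{equation}
This is Eq.(\ref{eq:red}) between the end of a run and everything to its right. It does not restrict the entanglement within a run. If $I$ is an interval and $\cS=\C$, every $\rho\geq0$ is run-local.

\section{Determinantal alignment from chains of tensor factors}\label{sec:main}

\begin{theorem}[Determinantal Ky Fan relation with entangled summands]\label{thm:main}
For $j\in[m]$, let $I_j\subseteq[n]$, let $\rho_j\geq0$ on $\cH_{I_j}\otimes\cS$ be run-local, and let $Q_{j,i}\geq0$ on $\cH_i$ for $i\notin I_j$. Then
\begin{equation}\label{eq:main}
\sum_{j=1}^m\rho_j\otimes\bigotimes_{i\notin I_j}Q_{j,i}\ \prec_{\det}\ \sum_{j=1}^m\tau_j\otimes\bigotimes_{i\in I_j}\proj{1}\otimes\bigotimes_{i\notin I_j}Q_{j,i}^\downarrow,
\end{equation}
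where $\tau_j\coloneqq\rho_j^{\geq n+1}$ is the marginal of $\rho_j$ on $\cS$.
\end{theorem}
\emph{Remark:} The sets $I_j$ may repeat, and the $\tau_j$ need not commute. If all $I_j$ are empty and $\cS=\C$, the theorem is Eq.(\ref{eq:sepKF}) with $\prec_{\det}$ in place of $\prec$. By the counterexample in \cite{AKP}, the conclusion can therefore not be strengthened to majorization. Some assumption on the $\rho_j$ is needed when $\cS\neq\C$, since Eq.(\ref{eq:main}) fails for a single pure state that is entangled with $\cS$.
\medskip

The proof uses a functional that lives on several spaces at once. Let $\cR,\cG_1,\ldots,\cG_r$ be Hilbert spaces, and set $\cK_0\coloneqq\C$ and $\cK_s\coloneqq\cG_s\otimes\cdots\otimes\cG_1$. A \emph{chain over $\cR$} is a tuple $(X_0,\ldots,X_r)$ of operators $X_s\geq0$ on $\cK_s\otimes\cR$. We refer to $s$ as the \emph{level} of $X_s$. Let $M_s\coloneqq\1+X_0+\cdots+X_s$ on $\cK_s\otimes\cR$, and define
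\begin{equation}\label{eq:Lambda}
\Lambda(X_0,\ldots,X_r)\coloneqq\log\det M_0+\sum_{s=1}^rF(X_s|M_{s-1}).
\end{equation}
The first term is evaluated on $\cR$, and the term of level $s$ on $\cK_s\otimes\cR$. Thus $\Lambda$ differs from $\log\det M_r$, in which the term of level $s$ would be counted $\dim(\cG_r\otimes\cdots\otimes\cG_{s+1})$ times.

We need two operations on chains. The first moves a site from $\cR$ to the bottom of the chain.

\begin{lemma}\label{lem:open}
Let $(X_0,\ldots,X_r)$ be a chain over $\C^d\otimes\cR$ with $X_0=B+N$, where $N\geq0$ and $B,B_a$ are as in \Cref{lem:onesite}. Regard $(B_1,N,X_1,\ldots,X_r)$ as a chain over $\cR$ with factors $\C^d,\cG_1,\ldots,\cG_r$. Then
$$\Lambda(X_0,\ldots,X_r)\geq\Lambda(B_1,N,X_1,\ldots,X_r)+\sum_{a=2}^d\log\det(\1+B_a).$$
\end{lemma}
\begin{proof}
The left-hand side equals
$$\log\det(\1+B)+F(N|\1+B)+\sum_{s=1}^rF(X_s|\1+B+N+X_1+\cdots+X_{s-1}).$$
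Bound the first term by \Cref{lem:onesite}. In the other terms, replace $B$ by $\1\otimes B_1\geq B$ and use Eq.(\ref{eq:mono}).
\end{proof}

The second operation traces out all the chain factors of an operator and moves it to level $0$. This is the step that deals with entanglement.

\begin{lemma}\label{lem:close}
Let $(X_0,\ldots,X_r)$ be a chain over $\cR$, let $s\in[r]$, and let $Z\geq0$ act on $\cK_s\otimes\cR$. For $0\leq p\leq s$, let $Z_p$ be the marginal of $Z$ on $\cK_p\otimes\cR$. If $Z_p\leq\1_{\cK_p}\otimes Z_0$ for all $p\in[s]$, then
$$\Lambda(X_0,\ldots,X_s+Z,\ldots,X_r)\geq\Lambda(X_0+Z_0,X_1,\ldots,X_r).$$
\end{lemma}
\begin{proof}
Let $M_p$ belong to the chain $(X_0,\ldots,X_r)$. For $u\in[0,1]$ set $M_p(u)\coloneqq M_p+uZ_0$ and
$$g(u)\coloneqq\log\det M_0(u)+\sum_{p=1}^{s-1}F\big(X_p|M_{p-1}(u)\big).$$
Since $F(X_s+Z|M_{s-1})=F(Z|M_{s-1})+F(X_s|M_{s-1}+Z)$, the claim reads
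$$g(0)+F(Z|M_{s-1})+\sum_{p=s}^rF(X_p|M_{p-1}+Z)\geq g(1)+\sum_{p=s}^rF(X_p|M_{p-1}+Z_0).$$
The two sums compare term by term, by $Z\leq\1\otimes Z_0$ and Eq.(\ref{eq:mono}). It remains to prove
\begin{equation}\label{eq:closegoal}
F(Z|M_{s-1})\geq g(1)-g(0).
\end{equation}
For $1\leq p<s$, consider the operator
$$Y_p(u)\coloneqq\1_{\cG_p}\otimes M_{p-1}(u)^{-1}-M_p(u)^{-1}\quad\text{on }\cK_p\otimes\cR.$$
It is positive semidefinite because $X_p\geq0$. Differentiating the log-determinants in $g$ yields
\begin{equation}\label{eq:gprime}
g'(u)=\tr{Z_0M_0(u)^{-1}}-\sum_{p=1}^{s-1}\tr{(\1_{\cK_p}\otimes Z_0)Y_p(u)}.
\end{equation}
On the other hand, the $Y_p(u)$ telescope to $M_{s-1}(u)^{-1}=M_0(u)^{-1}-\sum_{p<s}Y_p(u)$. Therefore
\begin{align*}
\tr{Z(M_{s-1}+uZ)^{-1}}&\geq\tr{Z\,M_{s-1}(u)^{-1}}\\
&=\tr{Z_0M_0(u)^{-1}}-\sum_{p=1}^{s-1}\tr{Z_pY_p(u)}\ \geq\ g'(u).
\end{align*}
The first inequality uses $Z\leq\1\otimes Z_0$. The second uses $Z_p\leq\1\otimes Z_0$, $Y_p(u)\geq0$ and Eq.(\ref{eq:gprime}). Integration over $u\in[0,1]$ gives Eq.(\ref{eq:closegoal}).
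\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
For $0\leq k\leq n$ we cut the line between the sites $k$ and $k+1$, and build a chain over $\cR_k\coloneqq\cH_{[k+1,n]}\otimes\cS$ with factors $\cG_s\coloneqq\cH_{k+1-s}$, $s\in[k]$. Its spaces are $\cK_s=\cH_{[k+1-s,k]}$.

If $k$ and $k+1$ both belong to $I_j$, let $\ell_k(j)$ be the number of sites $i\leq k$ in the run that contains them. Otherwise, let $\ell_k(j)\coloneqq0$. With $\ell=\ell_k(j)$, the operator
$$A_{j,k}\coloneqq\rho_j^{\geq k+1-\ell}\otimes\bigotimes_{i\notin I_j,\ i>k}Q_{j,i}$$
acts on $\cK_\ell\otimes\cR_k$. For weights $w\in[0,\infty)^m$ define
$$\Lambda_k(w)\coloneqq\Lambda(X_0,\ldots,X_k),\qquad X_s\coloneqq\sum_{j:\ \ell_k(j)=s}w_jA_{j,k}.$$
For $k=0$ and for $k=n$ all summands are at level $0$. Hence
\begin{equation}\label{eq:ends}
\Lambda_0(w)=\log\det\Big(\1+\sum_jw_jA_{j,0}\Big),\qquad\Lambda_n(w)=\log\det\Big(\1+\sum_jw_j\tau_j\Big),
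\end{equation}
and the $A_{j,0}$ are the summands on the left of Eq.(\ref{eq:main}).

For $k\in[n]$ and $a\in[d_k]$, let $q_k(a)\in[0,\infty)^m$ have $j$'th entry $\lambda_a(Q_{j,k})$ if $k\notin I_j$, and $\delta_{a,1}$ if $k\in I_j$. Writing $*$ for the entrywise product, we claim that
\begin{equation}\label{eq:step}
\Lambda_{k-1}(w)\geq\sum_{a=1}^{d_k}\Lambda_k\big(w*q_k(a)\big).
\end{equation}
In the chain for $\Lambda_{k-1}(w)$ there are three kinds of summands.
\begin{enumerate}
\item If $k\notin I_j$, then $\ell_{k-1}(j)=\ell_k(j)=0$ and $A_{j,k-1}=Q_{j,k}\otimes A_{j,k}$. Let $B$ be the weighted sum of these summands.
\item If a run of $I_j$ starts at $k$, then $\ell_{k-1}(j)=0$. Let $N$ be the weighted sum of these summands.
\item Otherwise $k-1,k\in I_j$ and $\ell_{k-1}(j)\geq1$.
\end{enumerate}
So $X_0=B+N$, and \Cref{lem:open} applies. For $a\geq2$ the vector $w*q_k(a)$ is supported on summands of the first kind, which gives $\log\det(\1+B_a)=\Lambda_k(w*q_k(a))$.

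Now consider the chain $(B_1,N,X_1,\ldots,X_{k-1})$ over $\cR_k$. A summand of the first kind appears at level $0$ as $w_j\lambda_1(Q_{j,k})A_{j,k}$. A summand with $k\in I_j$ appears as $w_jA_{j,k-1}$ at level $\ell_{k-1}(j)+1$. If also $k+1\in I_j$, this level is $\ell_k(j)$, and $A_{j,k-1}=A_{j,k}$. The remaining summands have a run that ends at $k$. For such a summand at level $s$, and for $p\in[s]$, the marginal of $A_{j,k-1}$ on $\cH_{[k+1-p,k]}\otimes\cR_k$ is
$$\rho_j^{\geq k+1-p}\otimes\bigotimes_{i\notin I_j,\ i>k}Q_{j,i}\ \leq\ \1_{[k+1-p,k]}\otimes A_{j,k},$$
by Eq.(\ref{eq:runlocal}) with $b=k$ and $c=k+1-p$. Its marginal on $\cR_k$ is $A_{j,k}$. By \Cref{lem:close}, we can move these summands to level $0$, one after the other, without increasing $\Lambda$. The resulting chain is the one that defines $\Lambda_k(w*q_k(1))$. This proves Eq.(\ref{eq:step}).

Finally, let $w_j=1/t$ for all $j$. Using Eq.(\ref{eq:step}) for $k=1,\ldots,n$, we obtain
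$$\Lambda_0(w)\geq\sum_{x\in[d_1]\times\cdots\times[d_n]}\Lambda_n\big(w*q_1(x_1)*\cdots*q_n(x_n)\big).$$
The right-hand side of Eq.(\ref{eq:main}) is block diagonal, with the block $\sum_j\big(\prod_kq_k(x_k)_j\big)\tau_j$ for each $x$. By Eq.(\ref{eq:ends}), the last inequality is thus the required comparison of determinants. The traces in Eq.(\ref{eq:main}) agree summand by summand.
\end{proof}

\section{Applications to spin alignment}\label{sec:apps}
From now on $\cS=\C$. Let $\sigma$ and $\sigma^{\rm al}$ denote the density matrices on the left and on the right of Eq.(\ref{eq:SAC}). We say that $\rho_I$ is \emph{undistillable across} a site $k\notin I$ if it is undistillable with respect to the bipartition of $I$ into the sites $i<k$ and the sites $i>k$. This holds trivially when one of the two parts is empty.

\begin{corollary}[Spin alignment along a line]\label{cor:align}
Let $n$, $\mu$ and the background states $Q_i$ be arbitrary. If each $\rho_I$ with $\mu(I)>0$ is undistillable across every $k\notin I$, then $\sigma\prec_{\det}\sigma^{\rm al}$, and
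$$S_\alpha(\sigma)\geq S_\alpha(\sigma^{\rm al})\quad\text{for all }\alpha\in[0,2].$$
In particular, if $\mu$ is supported on intervals (the empty set included), then Eq.(\ref{eq:SAC}) holds for all states $\rho_I$.
\end{corollary}
\begin{proof}
Let $[a,b]$ be a run of $I$ and $c\in[a,b]$. If it is the last run, Eq.(\ref{eq:runlocal}) is automatic. Otherwise $\rho_I$ is undistillable across $b+1$. So is $\rho_I^{\geq c}$, which arises from it by a local partial trace, and Eq.(\ref{eq:runlocal}) is the reduction criterion for this state. Thus \Cref{thm:main} applies to the operators $\mu(I)\rho_I$ with $Q_{j,i}=Q_i$. The right-hand side of Eq.(\ref{eq:main}) is then equal to $\sigma^{\rm al}$ up to local unitaries, and \Cref{lem:renyi} gives the entropy inequalities. An interval has no background site with free sites on both sides of it.
\end{proof}
\emph{Remark:} The conclusion does not depend on how the sites are numbered. A counterexample to Eq.(\ref{eq:SAC}) must therefore have distillable entanglement across a background site for \emph{every} ordering of the sites. In the interval case, a site can lie in about $n^2/4$ sets of positive weight, compared with three proper subsets in \cite{Mit}.

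\begin{example}
\Cref{cor:align} covers all states $\rho_I$ that can be prepared from a product state by nearest-neighbour operations on the free sites, of any depth and with classical communication. It also covers the marginals $\rho_I$ of the GHZ state and of the linear cluster state. Indeed, measuring a site of these states in the computational basis leaves a product of a left and a right state, so tracing it out leaves a separable state.
\end{example}

The conjecture was made in order to compute the quantum capacity of the platypus channels \cite{LLSSS}. For $Q={\rm diag}(q_1,\ldots,q_d)$ with $q_1\geq\cdots\geq q_d$, such a channel $\mathcal P_Q$ has the input basis $|0\rangle,\ldots,|d\rangle$ and the Stinespring isometry
$$|0\rangle\mapsto\sum_{a=1}^d\sqrt{q_a}\,|a\rangle\otimes|a\rangle,\qquad|a\rangle\mapsto|0\rangle\otimes|a\rangle\quad(a\in[d]),$$
where the second factor is the environment. The coherent information $I_c$ of an input is the entropy of the output minus that of the environment. For an input $\omega$ of $\mathcal P_Q^{\otimes n}$, let $\mu(I)\rho_I$ be its compression to the subspace in which exactly the sites outside $I$ are in the state $|0\rangle$.

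\begin{corollary}[Platypus channels]\label{cor:platypus}
If the blocks $\rho_I$ of $\omega$ satisfy the assumption of \Cref{cor:align}, then $I_c(\omega,\mathcal P_Q^{\otimes n})\leq n\max_{\omega'}I_c(\omega',\mathcal P_Q)$.
\end{corollary}
\begin{proof}
Draw $\mathsf I$ from $\mu$. Let $\mathsf X_i=1$ for $i\in\mathsf I$, and draw the other $\mathsf X_i$ independently from $q$. Different sets $I$ lead to orthogonal output subspaces. Hence the environment is in the state $\sigma$, and its entropy is at least $S(\sigma^{\rm al})=H(\mathsf X)$, where $H$ is the Shannon entropy. Pinching the output with respect to these subspaces shows that its entropy is at most $H(\mathsf I,\mathsf X)$. So
$$I_c(\omega,\mathcal P_Q^{\otimes n})\leq H(\mathsf I|\mathsf X)\leq\sum_{i=1}^nH(1_{i\in\mathsf I}|\mathsf X_i).$$
The $i$'th term is the coherent information of the input $p\proj1+(1-p)\proj0$, where $p$ is the probability that $i\in\mathsf I$.
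\end{proof}

We now turn to the states that \Cref{cor:align} leaves out. Fix a state $Q$ and let $Q_i=Q$ for all $i$. An \emph{ensemble} $\cE$ on $n$ sites consists of finitely many probabilities $p_j$ and states $\sigma_j=\proj{\psi_j}\otimes\bigotimes_{i\notin I_j}Q$, with unit vectors $\psi_j\in\cH_{I_j}$. Replacing each $\psi_j$ by $\bigotimes_{i\in I_j}e_i$ gives the ensemble $\cE^{\rm al}$. The Holevo quantity and the conditional entropy of the label are
$$\chi(\cE)\coloneqq S\Big(\sum_jp_j\sigma_j\Big)-\sum_jp_jS(\sigma_j),\qquad h(\cE)\coloneqq H(p)-\chi(\cE).$$
Alignment does not change $S(\sigma_j)$, and mixed states $\rho_I$ can be decomposed into pure ones. So Eq.(\ref{eq:SAC}) for the background $Q$ says that $h(\cE)\leq h(\cE^{\rm al})$ for all ensembles. In this form, a tensor power argument with random codes removes even a large multiplicative loss.

\begin{theorem}[Subexponential losses suffice]\label{thm:boot}
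Suppose that there are $C_n\geq1$ and $\epsilon_n\geq0$, with $\log C_n=o(n)$ and $\epsilon_n=o(n)$, such that
\begin{equation}\label{eq:rough}
h(\cE)\leq C_n\,h(\cE^{\rm al})+\epsilon_n
\end{equation}
for all $n$ and all ensembles on $n$ sites with background $Q$. Then Eq.(\ref{eq:SAC}) holds for the background $Q$ and all $n$, $\mu$ and $\rho_I$.
\end{theorem}
\begin{proof}
Fix an ensemble $\cE$ on $n$ sites. As $\chi(\cE)\geq0$, it is enough to show that $\chi(\cE)\geq R$ whenever $0<R<\chi(\cE^{\rm al})$. Draw $M=\lceil e^{kR}\rceil$ words $(j_1,\ldots,j_k)$ with independent letters of law $p$. Let $\cE_k$ be the uniform ensemble of the corresponding $M$ states $\sigma_{j_1}\otimes\cdots\otimes\sigma_{j_k}$ on $nk$ sites.

The states of $\cE^{\rm al}$ commute. They define a classical channel whose mutual information at the input distribution $p$ is $\chi(\cE^{\rm al})$, and $h(\cE_k^{\rm al})$ is the conditional entropy of the message, given the output, for our random code. By the random coding bound \cite{Gal}, there is a $\delta>0$ such that the expected error probability of maximum likelihood decoding is at most $e^{-\delta k}$ for large $k$. With $h_2$ the binary entropy, Fano's and Jensen's inequalities give
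$$\mathbb E\,h(\cE_k^{\rm al})\leq h_2(e^{-\delta k})+e^{-\delta k}\log M$$
for large $k$. This is exponentially small, so Eq.(\ref{eq:rough}) implies $\mathbb E\,h(\cE_k)=o(k)$.

The average state of $\cE_k$ has expectation $(\sum_jp_j\sigma_j)^{\otimes k}$. Concavity of the entropy therefore gives $\mathbb E\,\chi(\cE_k)\leq k\chi(\cE)$. Hence $kR\leq\log M\leq k\chi(\cE)+o(k)$, and we let $k\to\infty$.
\end{proof}

Our last example has entanglement across background sites. It shows that the failure of majorization found in \cite{SC} can be unbounded in relative size, even where the determinant order holds.

\begin{example}
Let $m\geq3$ and take the sites $0,\ldots,m$, each of dimension $m$. For $l\in[m]$, define a unit vector on the sites other than $l$ by
$$\psi_l\coloneqq\frac1{\sqrt2}\bigotimes_{i\neq l}|l\rangle_i+\frac1{\sqrt{2(m-1)}}\sum_{c\in[m]\setminus\{l\}}|l\rangle_c\otimes\bigotimes_{i\neq l,c}|c\rangle_i.$$
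Let $A\coloneqq\sum_l\proj{\psi_l}\otimes\1_l$. Its nonzero eigenvalues are those of the Gram matrix of the $m^2$ vectors $v_{l,a}\coloneqq\psi_l\otimes|a\rangle_l$. For $l\neq k$, only the components with site $0$ in the state $|l\rangle$ or $|k\rangle$ contribute to the inner product, and
$$\langle v_{l,a},v_{k,b}\rangle=\delta_{a,k}\delta_{b,l}/\sqrt{m-1}.$$
So $A$ has the eigenvalues $1\pm(m-1)^{-1/2}$, each $\binom m2$ times, and the eigenvalue $1$ a further $m$ times. The aligned operator $A^{\rm al}$ has the nonzero eigenvalues $m$, once, and $1$, with multiplicity $m(m-1)$. Majorization would bound the following ratio by $1$, but
$$\frac{\tr{(A-\1)_+}}{\tr{(A^{\rm al}-\1)_+}}=\frac{m}{2\sqrt{m-1}}.$$
Nevertheless $A\prec_{\det}A^{\rm al}$. With $s=1/(1+t)$, this is the inequality between the outer terms of
$$\Big(1-\frac{s^2}{m-1}\Big)^{\binom m2}\geq(1-s^2)^{m/2}\geq(1-s^2)^{m-1}\geq(1-s)^{m-1}\big(1+(m-1)s\big),$$
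where the first and the last step are Bernoulli's inequality.
\end{example}

\section{Discussion}
The linear order of the sites enters the proof of \Cref{thm:main} in one place. At every cut, the left parts of the runs that cross the cut are totally ordered by inclusion, and this is what allows them to be collected in the functional $\Lambda$. Total order is also what makes the inverse $M_{s-1}(u)^{-1}$ in \Cref{lem:close} split into differences $Y_p(u)$ of one sign. If entanglement jumps over a background site, the left parts are in general only partially ordered. The corresponding M\"obius differences need not have a sign, and we have no substitute for \Cref{lem:close}.

For this reason the spin alignment conjecture remains open, for instance for four sites when all subsets have positive weight. By \Cref{thm:boot}, an extension of the method to general partial orders would not have to be exact. It could lose a polynomial factor, or any factor $e^{o(n)}$, in Eq.(\ref{eq:rough}).

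\begin{thebibliography}{99}

\bibitem{Alh} M.~A. Alhejji, \emph{Refining Ky Fan's majorization relation with linear programming}, Ann. Henri Poincar\'e \textbf{27} (2026), 909--932.

\bibitem{AKP} M.~A. Alhejji and C. Kelson-Packer, \emph{A majorization relation for a sum of two tensor products of positive semidefinite operators}, arXiv:2607.07913 (2026).

\bibitem{AK} M.~A. Alhejji and E. Knill, \emph{Towards a resolution of the spin alignment problem}, Commun. Math. Phys. \textbf{405} (2024), 119.

\bibitem{Gal} R.~G. Gallager, \emph{A simple derivation of the coding theorem and some applications}, IEEE Trans. Inf. Theory \textbf{11} (1965), 3--18.

\bibitem{GW} A.~E. Guterman and M.~M. Wolf, \emph{Poset-refined majorization relations}, arXiv preprint (July 2026).

\bibitem{HH} M. Horodecki and P. Horodecki, \emph{Reduction criterion of separability and limits for a class of distillation protocols}, Phys. Rev. A \textbf{59} (1999), 4206--4216.

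\bibitem{LLSSS} F. Leditzky, D. Leung, V. Siddhu, G. Smith and J.~A. Smolin, \emph{The platypus of the quantum channel zoo}, IEEE Trans. Inf. Theory \textbf{69} (2023), 3825--3849.

\bibitem{Mit} S. Mitra, \emph{Entropy minimization by spin alignment on three quantum systems}, arXiv:2612.42933 (2026).

\bibitem{SC} Z. Song and L. Chen, \emph{A counterexample to the strong spin alignment conjecture}, arXiv:2603.25410 (2026).

\bibitem{SWTF} Z. Song, X. Wang, M. Tomamichel and K. Fang, \emph{Approximate majorization and high-order capacity of quantum depolarizing channels}, arXiv:2609.37240 (2026).

\bibitem{Tri} Tripodo, \emph{Coherent information of platypus channels: exact additivity and the one-qutrit-environment bound}, preprint (2026), as cited in \cite{Mit}.

\end{thebibliography}

\end{document}
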